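\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{Local minima of polynomials on real algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The algebraic degree of a polynomial optimization problem counts its complex critical points. By Morse theory, at most about one half of them can be real local minima. We prove that this bound is asymptotically sharp on complete intersection surfaces of any codimension, whatever the relative growth of the degrees. In particular, the maximal number of nondegenerate local minima of a linear function on a surface of degree $d$ in $\R^3$ is $d^3/2+O(d^2)$.
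\end{abstract}

\section{Introduction}\label{intro}

Consider the minimization of a real polynomial $f_0$ of degree $d_0$ on the variety $f_1=\dots=f_c=0$ in $\R^n$, where $\deg f_i=d_i$. Nie and Ranestad \cite[Proposition 2.1 and Theorem 2.2]{NR} showed that, for generic data, the variety is nonsingular, the complex critical points are nondegenerate, and their number is the {\bf algebraic degree}
\begin{equation}\label{NR}
D=d_1\cdots d_c\cdot h_{n-c}(d_0-1,\dots,d_c-1)\ ,
\end{equation}
where $h_m$ is the sum of all monomials of degree $m$. The critical points which matter in optimization are the real local minima (cf.\ \cite{Nie}), and so one comes to the question: {\it How many local minima can a problem of given degrees have?}

For polynomials on the plane, this question was studied in \cite{DKM}, and Shustin \cite{Sh1,Sh2} constructed polynomials in two variables with prescribed numbers of critical points by extending Viro's method \cite{Vi}. As far as we know, the growth of the maximum has not been determined for any other class of surfaces, even for a linear function on a surface of degree $d$ in $\R^3$. In that case $D=d(d-1)^2$, and Morse theory allows $d^3/2+O(d^2)$ minima. The best lower bound known to us comes from Hilbert's sixteenth problem: each compact component carries a minimum, and the results of Bihan \cite{Bi} and Brugall\'e \cite{Br} provide $(3/8-o(1))d^3$ components. Counting components cannot close the gap, since there are at most $5d^3/12+O(d^2)$ of them (see \cite{Bi}).

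We answer the question asymptotically for all complete intersection surfaces. Put $n=c+2$, and denote by $M(d_0;d_1,\dots,d_c)$ the maximal number of nondegenerate local minima of $f_0$ on the nonsingular part of $\{f_1=\dots=f_c=0\}$, taken over all real polynomials with $\deg f_i\le d_i$.

\begin{theorem}\label{t1}
Fix $c\ge0$. For positive integers $d_0,\dots,d_c$ with $\max_id_i\to\infty$, one has
$$M(d_0;d_1,\dots,d_c)=\Big(\frac12+o(1)\Big)\,d_1\cdots d_c\sum_{0\le i\le j\le c}(d_i-1)(d_j-1)\ .$$
That is, the maximal number of local minima is asymptotic to one half of the algebraic degree.
\end{theorem}

\begin{theorem}\label{t2}
For a linear function on a surface in $\R^3$, one has $M(1;d)=d^3/2+O(d^2)$.
\end{theorem}

A similar statement for the distance to a point is given in Remark \ref{r2}. The case $c=0$ of Theorem \ref{t1} belongs to the circle of results in \cite{Sh1,Sh2}; we prove it for completeness. We do not settle the analogous problem in dimension three or more.

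The proof combines two known ideas with a new one. The first is patchworking, in the spirit of its versions for complete intersections \cite{St} and for critical points \cite{Sh1,Sh2,IS}. The second is the recursive perturbation of a double surface, which we take from Bihan \cite{Bi}. These tools decompose a surface into pieces, and a positive proportion of the critical points falls on products of two curves. There, a sum of functions of the two factors has minima at only a quarter of its critical points. To recover the missing quarter, we use a plane curve on which two monomials have their minima in two different quadrants (Lemma \ref{curve}). The points of the second factor split into two alternating classes. We let each class be governed by its own monomial, and reverse the relevant sign in the passage from one quadrant to the other (Lemma \ref{twist}).

\bigskip

{\bf Preliminary notations and definitions.} All polynomials are real. The parameters $t,\eps,\delta$ are small and positive. Convergence of functions means $C^2$-convergence on compact sets. We put $N_k=k(k-1)/2$. The Chebyshev polynomial $T_m$ has $m-1$ nondegenerate real critical points, which are maxima with value $1$ and minima with value $-1$. It takes each value in $(-1,1)$ at $m$ real noncritical points.

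\medskip

{\bf Organization of the material.} Section \ref{sec2} contains the upper bound, the doubling construction, and the elementary pieces. In section \ref{sec3}, we prove a patchworking theorem for local minima and derive Theorems \ref{t2} and \ref{t1} from it.

\section{Programs and their regular minima}\label{sec2}

\subsection{Definition}

A {\bf program} $P=(f_0;f_1,\dots,f_c)$ consists of an {\bf objective} $f_0$ and of {\bf constraints}, each being either an equation $f_i=0$ or an inequality $f_i\ge0$. Inequalities will play an auxiliary role. Let $q$ be a point satisfying the constraints, and let $A=\{i\ge1\ :\ f_i(q)=0\}$ be its {\bf active set}. We call $q$ a {\bf regular minimum} if
{\it\begin{enumerate}
\item[(M1)] the differentials $df_i(q)$, $i\in A$, are linearly independent,
\item[(M2)] $df_0(q)=\sum_{i\in A}\lambda_i\,df_i(q)$, where $\lambda_i>0$ for all active inequalities,
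\item[(M3)] the restriction of $f_0$ to $\{f_i=0,\ i\in A\}$ has a positive definite Hessian at $q$.
\end{enumerate}}
Thus, $M(d_0;d_1,\dots,d_c)$ is the maximal number of regular minima of a program in $\R^{c+2}$ with $c$ equations. Regular minima are preserved by coordinate changes, by multiplication of constraints by positive functions, and by increasing affine transformations of the objective.

\begin{lemma}\label{stab}
If programs $P_t$ converge to $P$ near a regular minimum $q$ of $P$, then, for small $t$, the program $P_t$ has a regular minimum $q_t\to q$ with the same active set.
\end{lemma}

{\bf Proof.} By (M1) and (M3), the pair $(q,\lambda)$ is a nondegenerate solution to the Lagrange system of the active constraints. Hence it persists under $C^1$-small perturbations of that system. The remaining conditions are open. \proofend

We shall use Lemma \ref{stab} without reference, as well as the following {\bf replication}: adding a new variable $u$ and an equation in $u$ with $k$ simple real roots multiplies the number of regular minima by $k$.

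\subsection{The upper bound}

\begin{lemma}\label{upper}
One has $M(d_0;d_1,\dots,d_c)\le D/2+D'$, where
$$D'=2d_1\cdots d_c\Big(1+\sum_{i=0}^c(d_i-1)\Big)\ .$$
In particular, $D'=O(D/\max_id_i)$ as $\max_id_i\to\infty$.
\end{lemma}

{\bf Proof.} Take a ball containing all the regular minima. We perturb the polynomials $f_0,\dots,f_c$ and the equation of the boundary sphere to make them generic; no minimum is lost. The part $\Sigma$ of the real surface inside the resulting ellipsoid is a compact surface with boundary, and $f_0$ is a Morse function on $\Sigma$ and on $\partial\Sigma$. Let $\mu_i$ be the number of interior critical points of index $i$. By (\ref{NR}), $\mu_0+\mu_1+\mu_2\le D$, and $f_0|_{\partial\Sigma}$ has at most $D'$ critical points.

As $s$ grows, each interior minimum creates a component of $\Sigma\cap\{f_0\le s\}$. Components can merge only at saddles and at critical points of $f_0|_{\partial\Sigma}$, and each such point reduces their number by at most one. Thus, $\mu_0\le b_0(\Sigma)+\mu_1+D'$. Since $f_0$ attains its maximum on each component of $\Sigma$, we have $b_0(\Sigma)\le\mu_2+D'$. Hence
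\begin{equation}\label{morse}
2\mu_0\le\mu_0+\mu_1+\mu_2+2D'\le D+2D'\ .
\end{equation}
The last assertion follows from $D\ge d_1\cdots d_c(\max_id_i-1)^2$. \proofend

\subsection{Doubling}

\begin{lemma}\label{double}
Let the constraints of a program be an equation $f=0$, an inequality $p\ge0$, and a (possibly empty) system of equations $g=0$. Suppose that there are $\mu'$ regular minima with $p>0$ and $\mu''$ regular minima with $p=0$. Then, for small $\eps$, the same objective has at least $2\mu'+\mu''$ regular minima subject to $f^2-\eps^2p=g=0$.
\end{lemma}

{\bf Proof.} Introduce a new variable $w$ and the equations
$$f-\eps w=0,\quad w^2-p=0,\quad g=0\ .$$
For $\eps\ne0$, elimination of $w$ gives the required program. So, it suffices to find $2\mu'+\mu''$ regular minima for $\eps=0$. A minimum with $p>0$ lifts to two, with $w=\pm\sqrt p$. At a minimum with $p=0$, condition (M1) passes to the lift. There are local coordinates $(p,v)$ on $\{f=g=0\}$ in which the objective equals
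$$\operatorname{const}+\lambda p+Q(v)+O(p^2+|p||v|+|v|^3)\ ,$$
where $\lambda>0$ and $Q$ is a positive definite quadratic form. The substitution $p=w^2$ gives a nondegenerate minimum in the coordinates $(w,v)$. \proofend

\subsection{Plane pieces}

\begin{lemma}\label{plane}
For any even $s\ge2$, there is a polynomial $p(x,y)$ such that the objective $y$, subject to $p\ge0$, has
\begin{enumerate}
\item[(i)] at least $(s-1)(s-2)/2$ regular minima, with $\deg p\le s$;
\item[(ii)] at least $(s-1)(s-2)$ regular minima, with $p$ of degree $\le s$ in each variable.
\end{enumerate}
\end{lemma}

{\bf Proof.} Choose integers $n_j\equiv j\bmod2$, $0\le j\le s$, namely, $n_j=s-j$ in case (i), and $n_j\in\{s,s-1\}$ in case (ii). Let $q_j(x)$ have degree $n_j$, leading coefficient $-1$, and $n_j$ simple roots in $(j,j+1)$. Outside this interval, $q_j$ is negative if $j$ is even. If $j$ is odd, then $q_j$ is positive to the left of the interval and negative to the right. Put
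$$p=\sum_{j=0}^st^{j(j-1)/2}y^jq_j(x)\ .$$
After the substitution $y=t^{-j}Y$, $0\le j<s$, and division by a power of $t$, this polynomial converges to $Y^j(q_j+Yq_{j+1})$. Hence we obtain a regular minimum from each nondegenerate local minimum of $R_j=-q_j/q_{j+1}$ at which
\begin{equation}\label{sign}
(R_j)^j\,q_{j+1}>0\ .
\end{equation}

Call the interval between two consecutive roots of a polynomial a gap. The Wronskian of $q_j$ and $q_{j+1}$ has degree at most $n_j+n_{j+1}-1$. It changes sign in every gap of $q_j$ and of $q_{j+1}$, and there are at least $n_j+n_{j+1}-2$ such gaps. So, it has no real zero of multiplicity $\ge3$, and all local extrema of $R_j$ are nondegenerate.

Let $0<j<s$, and let $J$ be a gap of $q_j$. If $R_j<0$ on $J$, then $R_j$ has a minimum in $J$, since it vanishes at the endpoints. If $R_{j-1}>0$ on $J$, then $R_{j-1}$ has a minimum in $J$, since it has poles at the endpoints.
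\begin{itemize}
\item Let $j$ be even. Then $q_{j-1}<0<q_{j+1}$ on $J$. On each of the $n_j/2$ gaps with $q_j>0$, we have both $R_j<0$ and $R_{j-1}>0$.
\item Let $j$ be odd. Then $q_{j-1},q_{j+1}<0$ on $J$. On each of the $n_j-1$ gaps, either $q_j<0$ and $R_j<0$, or $q_j>0$ and $R_{j-1}>0$.
\end{itemize}
In all these cases, (\ref{sign}) holds for the respective index $j$ or $j-1$. Thus, there are at least $\sum_{0<j<s}(n_j-1)$ regular minima, which gives both claims. \proofend

\begin{lemma}\label{free}
There are polynomials of degree $\le e$ on $\R^2$ with $(1/2-o(1))e^2$ nondegenerate local minima as $e\to\infty$.
\end{lemma}

{\bf Proof.} Fix an even $s$ and take $p$ from Lemma \ref{plane}(ii). After an affine change of each variable, we have $(s-1)(s-2)$ regular minima of $-y$ subject to $p\ge0$, all in the domain $|x|<1$, $y>0$. Near such a point $(x_0,y_0)$, in local coordinates $(p,v)$,
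$$-\log(y/y_0)=\lambda p+\gamma v^2+O(p^2+|pv|+|v|^3),\quad\lambda,\gamma>0\ .$$
Put $p=u/N$, $v=w/\sqrt N$. As $N\to\infty$, the function $-N(y/y_0)^Np$ converges to $-u\exp(-\lambda u-\gamma w^2)$, which has a nondegenerate minimum at $(1/\lambda,0)$. So, for all $N\ge N(s)$, the polynomial $-y^Np$ has at least $(s-1)(s-2)$ nondegenerate minima in the above domain. Then $-y^Np(T_m(x),y)$ has $m$ times as many with $y>0$.

Put $\sigma=s+1$, $m_l=\lfloor(e-l\sigma)/s\rfloor-1$, $\gamma_l=(l-\sigma l(l+1))/2$, and
$$F=-\sum_lt^{\gamma_l}(t^ly)^{l\sigma}\,p\big(T_{m_l}(x),t^ly\big)\ ,$$
where $l$ runs over the integers with $l\sigma\ge N(s)$ and $m_l\ge1$. Clearly, $\deg F\le e$. Substitute $y=t^{-l}Y$ and divide by $t^{\gamma_l}$. The summand with index $l+h$ then contains $t$ with the exponents
$$\sigma h(h-1)/2+h(j+1/2),\quad0\le j\le s\ ,$$
which are positive for $h\ne0$. Hence the limit is $-Y^{l\sigma}p(T_{m_l}(x),Y)$, and, for small $t$, the number of nondegenerate minima of $F$ is at least
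$$(s-1)(s-2)\sum_lm_l=\frac{(s-1)(s-2)}{2s(s+1)}\,e^2+O_s(e)\ .$$
It remains to take $s$ large. \proofend

\subsection{Twisted products}

Put $\alpha=-x^2y$ and $\beta=-xy^2$.

\begin{lemma}\label{curve}
For any $k\ge2$, there is a polynomial $C_k(x,y)$ of degree $k$ such that, subject to $C_k=0$, the objective $\alpha$ has $N_k$ regular minima in the quadrant $x<0<y$, and the objective $\beta$ has $N_k$ regular minima in the quadrant $y<0<x$.
\end{lemma}

{\bf Proof.} Take $C_k=\sum_{i+j\le k}t^{i^2-ij+j^2}x^iy^j$. For each of the $N_k$ pairs $i,j\ge0$ with $i+j\le k-2$, substitute $x=t^{j-2i-1}X$, $y=t^{i-2j}Y$. Up to a common summand, the exponent of $t$ at $X^{i+a}Y^{j+b}$ is
$$a^2-ab+b^2-a=\tfrac12\big(a(a-1)+b(b-1)+(a-b)(a-b-1)\big)\ .$$
It is nonnegative and vanishes only for $(a,b)=(0,0),(1,0),(1,1)$. Thus, the limit of the normalized polynomial is $X^iY^j(1+X+XY)$. On the curve $1+X+XY=0$, we have $-X^2Y=X(1+X)$, with a nondegenerate minimum at $(X,Y)=(-1/2,1)$. Different pairs $(i,j)$ give different scalings, and hence different points. The claim on $\beta$ follows from the symmetry of $C_k$. \proofend

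\begin{lemma}\label{twist}
For any $k,e\ge2$, there are polynomials $f(x,y,z)$ and $p(x,y,z)$, of degree $\le e$ in $z$ and of degree $\le4$ in $(x,y)$, such that
\begin{enumerate}
\item[(i)] the objective $f$ has at least $(e-1)N_k$ regular minima subject to $C_k(x,y)=0$;
\item[(ii)] the objective $z$ has at least $eN_k$ regular minima subject to $C_k(x,y)=0$ and $p\ge0$.
\end{enumerate}
\end{lemma}

{\bf Proof.} (i) Put
$$f=(1+T_e(z))\,\alpha+(1-T_e(z))\,\beta\ .$$
Pair each maximum of $T_e$ with the minima of $\alpha$ from Lemma \ref{curve}, and each minimum of $T_e$ with the minima of $\beta$. We get $(e-1)N_k$ critical points of $f$ on the cylinder $\{C_k=0\}$. In the coordinates formed by a parameter on the curve and by $z$, the Hessian at these points is diagonal, since $T_e'=0$. Its first entry is $2\alpha''$ or $2\beta''$, respectively, which is positive. The second entry is
$$T_e''\cdot(\alpha-\beta)=T_e''\cdot xy(y-x)\ .$$
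Both factors are negative at the points of the first kind, and both are positive at the points of the second kind.

(ii) Let $H(z)$ have degree $e$ and simple real roots $z_1,\dots,z_e$. Choose polynomials $A(z),B(z)$ of degree $<e$ such that
$$(A(z_l),B(z_l))=\begin{cases}(H'(z_l),0),\quad&H'(z_l)>0,\\ (0,H'(z_l)),\quad&H'(z_l)<0,\end{cases}$$
and put $p=y\,(H-\eps A\alpha-\eps B\beta)$. After the substitution $z=z_l+\eps\zeta$, the function $p/\eps$ converges to $yH'(z_l)(\zeta-\alpha)$ if $H'(z_l)>0$, and to $yH'(z_l)(\zeta-\beta)$ otherwise. The factor $yH'(z_l)$ is positive at the minima of $\alpha$, respectively of $\beta$. So, near these points, the limit program is to minimize $\zeta$ subject to $C_k=0$ and $\zeta\ge\alpha$, respectively $\zeta\ge\beta$. It has $N_k$ regular minima for each $l$. \proofend

\section{Patchworking theorem}\label{sec3}

\subsection{Patchworking data}\label{data}

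Fix $n\ge1$ and nonnegative integers $c,\kappa,d_0,\dots,d_c$. A {\bf shape} is a sequence $a=(a_0,\dots,a_c)$ of nonnegative integers with sum $n$. It splits the variables $X_1,\dots,X_n$ into consecutive {\bf blocks} of sizes $a_0,\dots,a_c$, numbered from $0$ to $c$. We also allow a (possibly empty) set of {\bf passive} variables $\xi$, subject to a fixed system of equations $g(\xi)=0$. This system is implicitly added to each program.

Suppose that, for each $a$ in some set of shapes, we are given a polynomial program $P^a=(f^a_0;f^a_1,\dots,f^a_c)$ in the variables $(X,\xi)$, and that
{\it\begin{enumerate}
\item[(P1)] $f^a_i$ has total degree $\le d_i$ in the $i$-th block, and total degree $\le\kappa$ in the remaining variables $X_j$,
\item[(P2)] whether the $i$-th constraint is an equation or an inequality does not depend on $a$.
\end{enumerate}}

\subsection{Patchworking of minima}

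\begin{theorem}\label{t3}
There is a constant $K=K(n,c,\kappa)$ such that, for any data as in section \ref{data}, there exists a polynomial program $(F_0;F_1,\dots,F_c)$ in the variables $(x_1,\dots,x_n,\xi)$ with
$$\deg_xF_i\le d_i+K,\quad\deg_\xi F_i\le\max_a\deg_\xi f_i^a\ ,$$
which has, for each active set, at least as many regular minima as all the programs $P^a$ together. Furthermore, if each objective $f_0^a$ is one of the variables $X_j$, then one can take $F_0=x_n$.
\end{theorem}

\subsection{Proof of Theorem \ref{t3}}

We attach to each shape a chart on the positive orthant, and write down polynomials which converge in this chart to the given ones, up to monomial factors. These factors are made harmless by shrinking the given programs.

\medskip

{\bf Step 1.} For a shape $a$, let $b_a(j)$ be the number of the block containing $X_j$, and let $s_i=s_i(a)=a_0+\dots+a_{i-1}$. Put $x_0=1$, $z_j=x_j/x_{j-1}$, and define
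$$G^a_i=t^{-is_i}x_{s_i},\qquad U^a_j=\frac{t^{-ij}x_j}{G^a_i}=\prod_{s_i<l\le j}t^{-i}z_l\quad\text{for}\ i=b_a(j)\ .$$
For each $t$, the functions $U^a_1,\dots,U^a_n$ are coordinates on the positive orthant. In these coordinates, $z_j$ is the product of $t^{b_a(j)}$ and a Laurent monomial.

Put $X^a_j=(U^a_j-1)/\delta^2$. If $f_0^a$ is a variable, we renumber its block so that this variable comes last, and use for it the denominator $\delta$ instead of $\delta^2$. At last, put $L=\kappa nc+1$, $N=2cL+\kappa$, and
$$E^a=\prod_{j=1}^n\Big(t^{b_a(j)^2}z_j^{-2b_a(j)}\Big)^L,\qquad F_i=(x_1\cdots x_n)^N\sum_aE^a\,(G^a_i)^{d_i}f^a_i(X^a,\xi)\ .$$

By (P1), the expression $(G^a_i)^{d_i}f^a_i(X^a,\xi)$ is a linear combination, with coefficients independent of $x$ and $t$, of products of
\begin{itemize}
\item exactly $d_i$ factors of the form $t^{-ij}x_j$, $0\le j\le n$, and
\item at most $\kappa$ factors of the form $U^a_j$.
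\end{itemize}
The product of $E^a$ and of the factors of the second kind contains each $x_j$ with an exponent between $-N$ and $N$. Hence $F_i$ is a polynomial, and the degree bounds hold with $K=2nN$.

\medskip

{\bf Step 2.} Fix a shape $a$ and express everything via $U=U^a$. Denote by $\ord$ the exponent of $t$. Then
$$\ord(t^{-ij}x_j)=\sum_{l\le j}(b_a(l)-i)\ge\ord G_i^a\ ,$$
since $b_a(l)<i$ precisely for $l\le s_i(a)$. For any other shape $a'$, we have $\ord U^{a'}_j\ge-nc$ and
$$\ord E^{a'}-\ord E^a=L\sum_j(b_{a'}(j)-b_a(j))^2\ge L>\kappa nc\ .$$
So, all the terms of $F_i$ coming from $a'$ have a greater order than the summand with index $a$. For a fixed $\delta$ and $t\to0$, the polynomial $F_i$, divided by a suitable power of $t$, therefore converges to
$$m^a_i(U)\,f^a_i(X^a,\xi)\ ,$$
where $m_i^a$ is a Laurent monomial with coefficient $1$, independent of $\delta$.

\medskip

{\bf Step 3.} Regarded as functions of $X^a$, the monomials $m_i^a(U)$ converge to $1$ as $\delta\to0$. We choose first $\delta$ and then $t$ small enough. Applying Lemma \ref{stab} twice, we obtain from each regular minimum of $P^a$ a regular minimum of $(F_0;F_1,\dots,F_c)$ with the same active set. At these points, $\log z_j/\log t\to b_a(j)$. Hence the minima coming from different shapes are distinct.

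It remains to consider the objective $x_n=z_1\cdots z_n$. Up to a power of $t$, it is the product $\Pi$ of the last coordinates $U^a_j$ of all nonempty blocks. If $f_0^a$ is a variable, then, by the choice of the denominators in Step 1, the function $(\Pi-1)/\delta$ of $X^a$ converges to $f_0^a$ as $\delta\to0$. So, the above argument applies with $F_0=x_n$. \proofend

\subsection{Proof of Theorem \ref{t2}}

The upper bound is contained in Lemma \ref{upper}. Write $m(d)=M(1;d)$. For $k\ge2$, apply Theorem \ref{t3} with $n=3$, $c=2$, $\kappa=4$, an equation with $d_1=k$, and an inequality with $d_2=2k$. We use three programs, the objective of each being a variable:
\begin{itemize}
\item for the shape $(0,3,0)$, a surface of degree $\le k$ with $m(k)$ minima, and the inequality $1\ge0$;
\item for the shape $(0,2,1)$, the program of Lemma \ref{twist}(ii) with $e=2k$, which has $k^2(k-1)$ minima;
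\item for the shape $(0,1,2)$, the $k$-fold replication of the program of Lemma \ref{plane}(i) with $s=2k$, which has $k(k-1)(2k-1)$ minima.
\end{itemize}
The inequality is inactive at the minima of the first program. So, Lemma \ref{double}, applied to the patchworked program, yields
$$m(2k+2K)\ge2m(k)+k(k-1)(3k-1)\ ,$$
where $K$ is an absolute constant.

For a large $d$, take $k=\lfloor d/2\rfloor-K$. Since $m$ is nondecreasing and $d^3/2=4k^3+O(d^2)$, the defect $\Delta(d)=d^3/2-m(d)$ satisfies
$$\Delta(d)\le2\Delta(k)+Cd^2$$
with an absolute constant $C>0$. Choose $C'\ge2C$ so that $\Delta(d)\le C'd^2$ for the finitely many remaining values of $d$. As $k\le d/2$, this estimate follows for all $d$ by induction. \proofend

\subsection{Proof of Theorem \ref{t1}}

In view of Lemma \ref{upper}, only the lower bound is needed. Each monomial $d_id_j$ in the leading part of the sum will be accounted for by its own shape. We start with the one piece which is still missing.

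\medskip

{\bf Step 1.} Let $\xi=(x,y)$ be passive variables with the equation $C_l(\xi)=0$. Denote by $m_r(d)$ the maximal number of regular minima of the objective $X_2$ subject to
$$f(X_1,X_2,\xi)=C_l(\xi)=0,\qquad\deg_Xf\le d,\quad\deg_\xi f\le2^{r+1}\ .$$
We claim that, with constants $B_r$ independent of $d$ and $l$,
\begin{equation}\label{two}
m_r(d)\ge\big((1-2^{-r})d^2-B_rd\big)N_l\ .
\end{equation}
This is trivial for $r=0$. Apply Theorem \ref{t3} with $n=c=2$, $\kappa=1$, an equation with $d_1=k$, and an inequality with $d_2=2k$. For the shape $(0,2,0)$, take a program realizing $m_r(k)$, together with the inequality $1\ge0$. For the shape $(0,1,1)$, take the $k$-fold replication of the program of Lemma \ref{twist}(ii), built on the curve $C_l$ with $e=2k$. The patchworked polynomials satisfy $\deg_\xi F_1\le2^{r+1}$ and $\deg_\xi F_2\le4$, so that $\deg_\xi(F_1^2-\eps^2F_2)\le2^{r+2}$. By Lemma \ref{double},
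$$m_{r+1}(2k+2K)\ge2m_r(k)+2k^2N_l\ .$$
Taking $k=\lfloor d/2\rfloor-K$, we obtain (\ref{two}) by induction on $r$.

\medskip

{\bf Step 2.} It suffices to treat sequences of multidegrees along which each $d_i$ is either constant or tends to infinity, at least one tending to infinity. If $d_i$ is constant for some $i\ge1$, we drop the $i$-th equation and one variable. This divides $D$ by $(1+o(1))d_i$, and the factor $d_i$ in the number of minima is restored by replication. If $d_0$ is constant, we replace it by $1$. This does not increase $M$, and it changes $D$ by a factor $1+o(1)$. So, we can assume that $d_1,\dots,d_c\to\infty$, and that either $d_0\to\infty$ or $d_0=1$.

\medskip

{\bf Step 3.} Let $d_0\to\infty$. Fix $r\ge1$, and put $\kappa=2^{r+1}$, $K=K(c+2,c,\kappa)$, and $e_i=d_i-K$. For $0\le i\le j\le c$, let $a^{ij}$ be the shape obtained from $(0,1,\dots,1)$ by adding $1$ to the $i$-th entry and then to the $j$-th entry. In the blocks $i$ and $j$, we place the following program:
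\begin{itemize}
\item if $i=j=0$, the polynomial of Lemma \ref{free}, with $(1/2-o(1))e_0^2$ minima;
\item if $0=i<j$, the program of Lemma \ref{twist}(i), with $(e_0-1)N_{e_j}$ minima;
\item if $0<i=j$, a surface from Theorem \ref{t2}, with $(1/2-o(1))e_j^3$ minima;
\item if $0<i<j$, the program of Step 1 for $d=e_i$, $l=e_j$, with $(1-2^{-r}-o(1))e_i^2e_j^2/2$ minima, the variables $\xi$ now forming the $j$-th block.
\end{itemize}
Every other block with number $l\ge1$ consists of one variable, which we use for an $e_l$-fold replication. The resulting program of shape $a^{ij}$ satisfies (P1) with the degrees $e_0,\dots,e_c$, and it has at least
$$\tfrac12\big(1-2^{-r}-o(1)\big)\,e_1\cdots e_c\cdot e_ie_j$$
regular minima. Theorem \ref{t3}, with no passive variables, gives
$$M(d_0;d_1,\dots,d_c)\ge\tfrac12\big(1-2^{-r}-o(1)\big)D\ .$$

If $d_0=1$, we use only the shapes $a^{ij}$ with $i\ge1$. Their objectives are variables, and the last assertion of Theorem \ref{t3} leads to the same estimate. Since $r$ is arbitrary, the theorem follows. \proofend

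\begin{remark}\label{r2}
(1) By (\ref{morse}), all but $o(D)$ complex critical points of a small generic perturbation of the constructed problems are real.

(2) The Euclidean distance degree of a generic complete intersection is the number (\ref{NR}) with $d_0=2$ (see \cite[Proposition 2.6]{DH}). For a unit vector $v$, the function $(|x+Rv|^2-R^2)/(2R)$ converges to $\langle x,v\rangle$ as $R\to\infty$. So, the maximal number of nondegenerate local minima of the squared distance to a point lies between $M(1;d_1,\dots,d_c)$ and $M(2;d_1,\dots,d_c)$. By Theorem \ref{t1}, on complete intersection surfaces this number is asymptotic to one half of the Euclidean distance degree.
\end{remark}

\end{document}
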